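# Basins of Attraction in the Control of Integrable Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a linear controller, with dissipative gain $\epsilon_R$ and conservative gain $\epsilon_I$, that targets an orbit of an integrable Hamiltonian system with any number of degrees of freedom. We prove how the distance from the target to its basin boundary scales at small gain. For definite twist and $\epsilon_I$ of the stabilizing sign, it is of exact order $(\epsilon_R^2+|\epsilon_I|)^{3/2}/\epsilon_R$ until $|\epsilon_I|$ is comparable to $\epsilon_R$. For purely dissipative control we find the exact leading coefficient. For indefinite twist, a conservative gain of either sign destroys the basin once it exceeds an explicit multiple of $\epsilon_R^2$. We then find the exact threshold for a plane wave of the nonlinear Schrödinger equation under spatially nonuniform perturbations.

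## I. Introduction

An integrable Hamiltonian system has no attractors, so a controller that steers it onto one of its orbits must create one. Kulp and Tracy [1] studied the simplest such controller, a linear feedback with a dissipative and a conservative part. They showed that the shear of the uncontrolled flow places the target at a Takens-Bogdanov bifurcation. The distance $\sigma_c$ from the target to its basin boundary is therefore very small.

They estimated $\sigma_c$ with the triangle relation of Tracy and Tang [2,3], which replaces the basin boundary by a straight line. For dissipative control they obtained $\sigma_c\sim\epsilon_R^3$ in the generic case and $\sigma_c\sim\epsilon_R^2$ for plane waves of the nonlinear Schrödinger equation (NLS). Their analysis assumes one degree of freedom and a control law with constant coefficients in the frame of the target. They left the scaling of the basin in higher dimensions as an open problem, and later treated a four-dimensional truncation of the NLS [4].

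Here we prove the scaling laws for $N$ degrees of freedom, without assuming constant coefficients. The main results are these.

- For every integrable system, dissipative control gives $\sigma_c\ge c\,\epsilon_R^2$. The exponent 3 never occurs.
- For definite twist, $\sigma_c/\epsilon_R^2\to 2\kappa_*/\|T\|$ in a natural norm. Here $T$ is a curvature tensor of the target torus, and $\kappa_*=2.2129\ldots$ is independent of the system and of $N$.
- For definite twist, a conservative gain of the right sign raises $\sigma_c$ to the order of the square root of the gain.
- For indefinite twist, a conservative gain much larger than $\epsilon_R^2$ leaves a basin of measure zero. The advice of [1], to make the control mostly conservative, then fails.

Small thresholds caused by transient amplification are familiar from shear flows [5]. Haberman and Ho [6] found asymptotic basin boundaries for a weakly damped resonant oscillator with one degree of freedom. Our tools are classical: Bogoliubov averaging [7], the potential well and concavity methods for nonlinear wave equations [8,9], and Ważewski's connectedness argument [10].

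Section II defines the problem, and Section III reduces it to a damped oscillator with a cubic potential. Section IV contains the threshold theorems. Section V applies them to the NLS, and Section VI lists what remains open. Longer proofs are in the appendices.

## II. Integrable Hamiltonian Systems and the Control Problem

Let $z=(q,p)\in\mathbb R^{2N}$, let $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$, and let $H$ be smooth. The closed-loop dynamics of [1] is

$$\dot z=J\nabla H(z)+(\epsilon_R1+\epsilon_IJ)(z_0(t)-z),\qquad \epsilon_R>0. \tag{1}$$

The target $z_0$ solves the open-loop equation and lies on a torus near which there are action-angle coordinates $z=Z(\phi,I)$, with $H\circ Z=h(I)$. Thus

$$z_0(t)=\Gamma(\theta(t)),\qquad \Gamma=Z(\cdot,I_0),\qquad \theta(t)=\theta_0+\omega t,\qquad \omega=\nabla h(I_0).$$

We abbreviate $\epsilon=\epsilon_R$ and $\mu=-\epsilon_I$. Constants $c,c',\ldots$ are positive and independent of the gains.

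Let $\langle\cdot\rangle$ denote the time average along the target. Three tensors govern the problem:

$$C=D^2h(I_0),\qquad G_{jk}=\langle\partial_j\Gamma\cdot\partial_k\Gamma\rangle,\qquad T_{jkl}=\langle\partial_j\partial_k\Gamma\cdot J\partial_l\Gamma\rangle. \tag{2}$$

The matrix $C$ is the twist, and $G$ is positive definite. The torus is Lagrangian, meaning $\partial_k\Gamma\cdot J\partial_l\Gamma=0$. Differentiating this identity shows that $T$ is totally symmetric. It is the averaged second fundamental form of the torus.

Several results assume $T\neq0$. This is a mild condition, since $T(\omega,\omega,\omega)=\langle\ddot z_0\cdot J\dot z_0\rangle$. For $H=|p|^2/2+\mathcal V(q)$ this average equals $2\langle|\ddot q_0|^2\rangle$, so $T\ne0$ for every moving target.

The *basin* is the set of all $z(0)$ for which $z(t)-z_0(t)\to0$. We allow arbitrarily large excursions before convergence. Given a norm on $\mathbb R^{2N}$, the *threshold* $\sigma_c$ is the distance from $z_0(0)$ to the complement of the basin. The norm will enter only through

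$$n(y)=\min_\Phi\|Z_\phi\Phi+Z_Iy\|, \tag{3}$$

with the derivatives evaluated at $(\theta_0,I_0)$. This is the smallest kick that changes the actions by $y$, to first order.

Where stated, we assume that for some $\gamma,\varrho>0$

$$|k\cdot\omega|\ge\gamma|k|^{-\varrho}\quad\text{for all }k\in\mathbb Z^N\text{ with }k\cdot\omega\neq0. \tag{D}$$

This holds for almost every $\omega$, for every periodic target, and always when $N=1$.

## III. Hamiltonian Systems with N Degrees of Freedom

Put $\Phi=\phi-\theta(t)$ and $y=I-I_0$. Appendix A shows that (1) becomes

$$\begin{aligned}\dot\Phi&=Cy-\epsilon\Phi+O_2(y)+\epsilon O_2(\Phi,y)+\mu O_1(\Phi,y),\\ \dot y&=-\epsilon y-\nabla_\Phi(\epsilon A+\mu W)+[\epsilon O_1(\Phi,y)+\mu O_0]\,y.\end{aligned} \tag{4}$$

Here $O_j$ is a smooth function of $(\theta,\Phi,y)$ that vanishes to order $j$ in the listed variables. The functions $A(\theta,\Phi)$ and $W(\theta,\Phi)$ vanish to third and second order in $\Phi$, respectively, and

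$$\langle A\rangle=\tfrac16T(\Phi,\Phi,\Phi)+O(|\Phi|^4),\qquad \langle W\rangle=\tfrac12\Phi\cdot G\Phi+O(|\Phi|^3).$$

Two features of (4) matter. First, every term in the action equation carries a gain. The exponent 3 in [1] results from taking the coefficient of $\Phi^2$ to be of order one. Second, the force at $y=0$ is a gradient, which is what makes the case $N>1$ tractable.

Introduce the scales

$$\nu=\sqrt{\epsilon^2+|\mu|},\qquad \delta=\epsilon/\nu,\qquad \beta=\mu/\nu^2,$$

so that $\delta^2+|\beta|=1$. A prime will denote $d/d\tau$, where $\tau=\nu t$.

**Lemma 1.** *Let $0<\ell\le\nu^2/\epsilon$, and fix a ball in the space of $X=(u,w)\in\mathbb R^{2N}$. For small $\nu$ and $\ell$, a substitution $\Phi=\ell u$, $y=\ell\nu\,(w+\Pi(t,u))$ turns (4) on this ball into*

$$u'=Cw-\delta u+r_1,\qquad w'=-\delta w-\nabla U(u)+r_2, \tag{5}$$

$$U(u)=\frac\beta2\,u\cdot Gu+\frac{\epsilon\ell}{6\nu^2}\,T(u,u,u)+O(\ell).$$

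*The term $O(\ell)$ is measured in $C^2$, and $\nabla U(0)=0$. The remainders satisfy*

$$\Pi(0,u)=\Pi(t,0)=0,\qquad r(\tau,0)=0,\qquad |\Pi|+|D_Xr|\le\eta,$$

*uniformly in time. Here $\eta\to0$ as $\nu\to0$, and $\eta=O(\nu)$ under (D).*

The proof is in Appendix A.

Call a sequence of gains *admissible* if $\epsilon\to0$, $\mu/\epsilon\to0$, $(\delta,\beta)\to(\delta_*,\beta_*)$, and either $\delta_*>0$ or (D) holds. Along such a sequence we take $\ell=\nu^2/\epsilon\to0$. Since $\nu/\delta=\ell$, we have $\eta/\delta\to0$. The remainder is thus small compared with the damping, even when the damping itself tends to zero.

The natural size of a kick is $\ell\nu=\nu^3/\epsilon$. Initial data with $\|z(0)-z_0(0)\|\le K\ell\nu$ have $u(0)=O(\nu)$ and $n(w(0))\le K+o(1)$. Conversely, every point $(0,w)$ with $n(w)<K$ is a limit of such data. In the limit, the ball of initial conditions collapses onto the plane $u=0$.

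## IV. Thresholds at the Takens-Bogdanov Bifurcation

### A. Definite twist

Suppose $C>0$ and $\mu\ge0$. The case $C<0$ reduces to this one under $(q,p,H,\epsilon_I)\mapsto(q,-p,-H,-\epsilon_I)$.

In proofs we substitute $(u,w)\to(C^{1/2}u,C^{-1/2}w)$, and so take $C=1$. With $v=w-\delta u$ and $V=U+\delta^2|u|^2/2$, and with $r$ and $\eta$ adjusted accordingly, (5) reads

$$u'=v+r_1,\qquad v'=-2\delta v-\nabla V(u)+r_2. \tag{6}$$

Along an admissible sequence, (6) tends to the *limit system*

$$u''+2\delta_*u'+\nabla V_*(u)=0,\qquad V_*=\tfrac12u\cdot Bu+\tfrac16T(u,u,u), \tag{7}$$

where $B=\delta_*^2+\beta_*G$. We have $B\ge b$, where $b>0$ is the smaller of 1 and the least eigenvalue of $G$. The energy $E=\frac12|v|^2+V_*(u)$ is nonincreasing in (7). Since $u\cdot\nabla V_*=3V_*-\frac12u\cdot Bu$, the quantity $m=|u|^2/2$ satisfies

$$m''+2\delta_*m'=\tfrac52|u'|^2-3E+\tfrac12u\cdot Bu. \tag{8}$$

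A *well* is a compact neighborhood of the origin that contains no other equilibrium of (7), such that $E$ is constant on its boundary and smaller in its interior.

**Proposition 2.** *Fix an admissible sequence and $K>0$. Consider the solutions of (7) with $u(0)=0$ and $n(u'(0))\le K$.*

*(a) If each of them enters the interior of a well, then $\liminf\sigma_c/(\ell\nu)\ge K$.*

*(b) If one of them is unbounded, then $\limsup\sigma_c/(\ell\nu)\le K$.*

The proof is in Appendix B. Part (b) is the delicate one, because an orbit of (1) that leaves the neighborhood of the target may later return.

The constants will come from the scalar equation

$$s''+2d\,s'+s=s^2,\qquad 0\le d\le1. \tag{9}$$

Let $\kappa(d)$ be the velocity at which the stable manifold of the saddle $s=1$ crosses $s=0$ on its final approach. Appendix C shows that a solution starting from $s=0$ enters a well if $|s'(0)|<\kappa(d)$, and is unbounded if $s'(0)>\kappa(d)$. It also gives

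$$\kappa(0)=1/\sqrt3,\qquad \kappa_*:=\kappa(1)=2.2129\ldots$$

We first consider purely dissipative control.

**Theorem 1.** *Let $C>0$, $T\ne0$ and $\epsilon_I=0$. Use a norm for which $n(y)^2=y\cdot Cy$. Then for every $N$ and every frequency vector $\omega$,*

$$\lim_{\epsilon_R\to0}\frac{\sigma_c}{\epsilon_R^2}=\frac{2\kappa_*}{\|T\|},\qquad \|T\|=\max_{u\cdot C^{-1}u=1}T(u,u,u). \tag{10}$$

One such norm is $\|Z_\phi\Phi+Z_Iy\|^2=|\Phi|^2+y\cdot Cy$. Any other norm changes $\sigma_c$ by a bounded factor.

*Proof.* Here $\ell=\nu=\epsilon$, and (7) is $u''+2u'+u=Q(u)$ with $Q(u)=-\frac12T(u,u,\cdot)$. Put $M=\|T\|/2$.

Let the unit vector $\hat e$ maximize $-T(\hat e,\hat e,\hat e)$. Then $Q(\hat e)=M\hat e$, so $u=s\hat e/M$ is a solution whenever $s$ solves (9) with $d=1$. Hence there are unbounded solutions with any initial speed above $\kappa_*/M$.

Now let $|u'(0)|=\vartheta\kappa_*/M$ with $\vartheta<1$. On a Euclidean space, the norm of a symmetric multilinear form is attained on the diagonal [11]. Therefore $|Q(u)|\le M|u|^2$. By Duhamel's formula, $f=M|u|$ satisfies

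$$f\le\vartheta\kappa_*\tau e^{-\tau}+\mathcal L[f^2],\qquad \mathcal L[g](\tau)=\int_0^\tau(\tau-\tau_1)e^{-(\tau-\tau_1)}g(\tau_1)\,d\tau_1 .$$

Let $s_*$ be the solution of (9) with $d=1$, $s_*(0)=0$ and $s_*'(0)=\kappa_*$. It satisfies $0\le s_*<1$ and $s_*=\kappa_*\tau e^{-\tau}+\mathcal L[s_*^2]$. Consequently $g=\vartheta s_*$ obeys

$$g\ge\vartheta\kappa_*\tau e^{-\tau}+\mathcal L[g^2].$$

Subtracting gives $(f-g)_+\le\mathcal L[(f+g)(f-g)_+]$, and Gronwall's inequality gives $f\le g\le\vartheta$.

The kernel of $\mathcal L$ has integral one, so $\limsup f\le(\limsup f)^2$. Thus $u\to0$, and the differentiated Duhamel formula gives $u'\to0$. Proposition 2 now yields (10). ∎

Next we turn on the conservative gain.

**Theorem 2.** *Let $C>0$ and $\mu=-\epsilon_I\ge0$, and assume (D).*

*(a) If $T\neq0$, there are $c_0,c_1,c_2>0$ such that, whenever $\epsilon\le c_0$ and $\mu\le c_0\epsilon$,*

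$$c_1\frac{(\epsilon^2+\mu)^{3/2}}{\epsilon}\le\sigma_c\le c_2\frac{(\epsilon^2+\mu)^{3/2}}{\epsilon}. \tag{11}$$

*(b) Fix any $c_0>0$ and any integer $j\ge2$. If $\mu$ is small and $\mu^j\le\epsilon\le\mu/c_0$, then $\sigma_c\ge c\sqrt\mu$.*

*(c) Let $N=1$ and $T\ne0$, and use the Euclidean norm. As $\epsilon\to0$ with $\mu/\epsilon\to0$,*

$$\sigma_c=(1+o(1))\,\frac{2\,\kappa(\epsilon/\Omega)\,\Omega^3}{C^2\,|T|\,|\partial\Gamma(\theta_0)|\,\epsilon},\qquad \Omega^2=\epsilon^2+\mu CG. \tag{12}$$

*Proof.* (a) Every sequence with $\epsilon\to0$ and $\mu/\epsilon\to0$ has an admissible subsequence. Arguing by contradiction, it suffices to verify each hypothesis of Proposition 2 with a value of $K$ independent of $\delta_*\in[0,1]$.

For the lower bound, put $\rho=b/\|T\|$. On $|u|\le\rho$ we have $V_*\ge b|u|^2/3$ and $u\cdot\nabla V_*\ge b|u|^2/2$. So $\{|u|\le\rho,\ E\le b\rho^2/4\}$ is a well. Its interior contains all data with $u=0$ and $|u'|^2<b\rho^2/2$.

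For the upper bound, take $\hat e$ and $M$ as above, $u(0)=0$ and $u'(0)=L^3\hat e$. Write $u=L^2\Upsilon(L\tau)$. As $L\to\infty$, $\Upsilon$ converges in $C^1$ to $f\hat e$, uniformly in $\delta_*$, on compact intervals where $f$ exists. Here $f''=Mf^2$, $f(0)=0$ and $f'(0)=1$.

Put $g=|u|'/|u|$. We use (8) together with $E\le L^6/2$ and $|u'|\ge g|u|$. As long as $g>0$, this gives

$$g'\ge\tfrac12g^2-2g-\frac{3L^6}{2|u|^2}. \tag{13}$$

At the time when $f'=2$, we have $g|u|=(2+o(1))L^3$, and $g$ is of order $L$. For a large fixed $L$, the right side of (13) is then positive and $g>2$. That side increases with both $g$ and $|u|$. Hence $g$ continues to increase, and $u$ is unbounded.

(b) This is proved at the end of Appendix A.

(c) In the original variables, (7) is $u''+2\delta_*u'+Bu+\frac12CTu^2=0$, with $B=\lim\Omega^2/\nu^2$. The substitution $u=-(2B/CT)\,s(\sqrt B\,\tau)$ gives (9) with $d=\lim\epsilon/\Omega$. The critical kick is therefore $|w|=2B^{3/2}\kappa(d)/(C^2|T|)$.

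The relation $Z_\phi\cdot JZ_I=1$ gives $n(w)=|w|/|\partial\Gamma(\theta_0)|$. Proposition 2 and the continuity of $\kappa$ now give (12). ∎

Equation (12) replaces the triangle relation by an asymptotically exact formula.

### B. Indefinite twist

We now allow any $C$ and either sign of $\epsilon_I$. The eigenvalues $\lambda_j$ of $CG$ are real and have the same signs as those of $C$, because $CG$ is similar to $G^{1/2}CG^{1/2}$. Put

$$\Lambda=\max_j\epsilon_I\lambda_j,\qquad Q(u)=-\tfrac12C\,T(u,u,\cdot).$$

One statement below uses the following condition.

(H) *There is $u_*\ne0$ with $Q(u_*)=u_*$ such that no eigenvalue $\lambda$ of $DQ(u_*)$ has $|\mathrm{Re}\sqrt\lambda\,|=1$.*

**Theorem 3.** *Fix $\vartheta\in(0,1)$ and $L>0$. For every $\omega$ and all sufficiently small gains, the following hold.*

*(a) If $|\epsilon_I|\le L\epsilon_R^2$ and $\Lambda\le(1-\vartheta)\epsilon_R^2$, then $\sigma_c\ge c\,\epsilon_R^2$.*

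*(b) If $\Lambda\ge(1+\vartheta)\epsilon_R^2$, then the basin has Lebesgue measure zero, and so $\sigma_c=0$.*

*(c) If $\det C\ne0$ and (H) holds, then $\sigma_c\le c'\epsilon_R^2$ whenever $|\epsilon_I|\le c\,\epsilon_R^2$. For each invertible $C$, (H) holds for all symmetric $T$ outside a semialgebraic set of positive codimension.*

*Proof.* As before, it suffices to treat sequences of gains along which $(\delta,\beta)$ converges. The linear part of (5) tends to

$$\mathcal A=\begin{pmatrix}-\delta_*&C\\-\beta_*G&-\delta_*\end{pmatrix},$$

whose eigenvalues are $-\delta_*\pm\sqrt{-\beta_*\lambda_j}$. On a small fixed ball $\mathcal B$, the vector field (5) differs from $\mathcal AX$ by a term that vanishes at the origin and has small Lipschitz constant.

(a) Take $\ell=\nu^2/\epsilon$. Here $\delta_*>0$, and all eigenvalues of $\mathcal A$ have negative real part. A quadratic Lyapunov function for $\mathcal A$ shows that a fixed ball in $X$ is attracted to the origin. Hence $\sigma_c\ge c\ell\nu\ge c\epsilon^2$.

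(b) Take $\ell=\nu$. Now $\mathcal A$ has a positive eigenvalue, even if $\delta_*=0$. Choose $\gamma'>0$ below it and different from the real part of every eigenvalue.

Subtract quadratic Lyapunov functions for the expanding and contracting subspaces of $\mathcal A-\gamma'$. This gives a symmetric matrix $S$ with

$$(\mathcal A-\gamma')^TS+S(\mathcal A-\gamma')>0,$$

and with $\hat e\cdot S\hat e>0$ for some vector $\hat e$. If $\mathcal B$ is small enough, the difference $Y$ of two solutions in $\mathcal B$ satisfies $(Y\cdot SY)'\ge2\gamma'\,Y\cdot SY$.

Two solutions that stay in $\mathcal B$ for all $\tau\ge i$ therefore cannot differ at time $i$ by a nonzero multiple of $\hat e$. The positions of such solutions at time $i$ form a closed set, and it has measure zero by Fubini's theorem. The basin lies in the union, over integers $i$, of the preimages of these sets under the flow. So it has measure zero.

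(c) This is proved in Appendix D. ∎

When $C$ is indefinite, part (b) confines useful control, to leading order, to the window

$$-\epsilon_R^2/|\lambda_{\min}|<\epsilon_I<\epsilon_R^2/\lambda_{\max}.$$

A pair of uncoupled oscillators, one stiffening and one softening, already shows this effect.

## V. Control of the Nonlinear Schrödinger Equation

### A. The control law

The example in [1] is

$$iq_t+q_{xx}+2|q|^2q=i(\epsilon_R+i\epsilon_I)(q_0-q),\qquad q_0=ae^{2ia^2t}, \tag{14}$$

with period one in $x$. The analysis there is restricted to spatially uniform $q$. We allow all perturbations in $H^1$, with $\|f\|^2=\int_0^1(|f|^2+|f_x|^2)\,dx$, and use this norm to define the basin and $\sigma_c$. We assume $a<\pi$, since for $a>\pi$ the target is modulationally unstable at small gain.

**Theorem 4.** *Let $0<a<\pi$ and $\mu=-\epsilon_I\ge0$. As $\epsilon\to0$ with $\mu/\epsilon\to0$,*

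$$\sigma_c=(1+o(1))\,\frac{\kappa(\epsilon/\Omega)\,\Omega^3}{8a^3\epsilon},\qquad \Omega^2=\epsilon^2+4a^2\mu. \tag{15}$$

For $\epsilon_I=0$, the coefficient of $\epsilon_R^2/a^3$ is $\kappa_*/8=0.2766\ldots$. The values estimated in [1] for uniform perturbations are $\sqrt3/16\approx0.108$ from the triangle relation, and $5/18\approx0.278$ from a quadratic approximation of the stable manifold.

### B. Analysis

For uniform $q$, put $z=(\mathrm{Re}\,q,-\mathrm{Im}\,q)$. Then (14) is (1) with $I=|q|^2/2$, $\phi=\arg q$ and $h=2I^2$. So $C=4$, $G=T=a^2$ and $|\partial\Gamma|=a$, and (12) gives the upper bound in (15).

For the lower bound, we show that the nonuniform part of the field decays and barely affects the mean. Write $q=e^{2ia^2t}\psi$ and $\psi=m+\zeta$, where $m$ now denotes the spatial mean. Let $\mathcal M=\int|\psi|^2$. Following the usual energy method for plane waves [12], define

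$$\mathcal R=\int|\psi_x|^2-\int|\psi|^4+\mathcal M^2=\int|\zeta_x|^2-\int\Big(2\,\mathrm{Re}(\bar m\zeta)+|\zeta|^2-\int|\zeta|^2\Big)^2 .$$

Wirtinger's inequality is $\int|\zeta_x|^2\ge4\pi^2\int|\zeta|^2$. Since $a<\pi$, it shows that $\mathcal R$ is comparable to $\|\zeta\|^2$ when $\|\psi-a\|$ is small.

The open-loop flow conserves $\mathcal R$. The control contributes to $\psi_t$ the terms

$$i\mu\psi-\epsilon\zeta-[\epsilon(m-a)+i\mu a].$$

The first is a phase rotation, which leaves $\mathcal R$ unchanged. The second changes $\mathcal R$ at the rate $-2\epsilon\mathcal R+O(\epsilon\|\zeta\|^3)$. The third changes only $m$, and the derivative of $\mathcal R$ with respect to $m$ is $O(\|\zeta\|^2)$. While $\|\psi-a\|$ and $\mu/\epsilon$ are small, we therefore have

$$\dot{\mathcal R}\le-\epsilon\mathcal R.$$

The calculation holds for smooth data, and its integrated form extends to $H^1$ by local well-posedness. Data within $K\ell\nu$ of the target thus satisfy $\|\zeta\|^2\le c\,\ell^2\nu^2e^{-\delta\tau}$.

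The mean and the mass evolve by

$$\dot m=2i(|m|^2-a^2)m-(\epsilon-i\mu)(m-a)+O(\|\zeta\|^2),$$

$$\dot{\mathcal M}=-2\epsilon\mathcal M+2a\,\mathrm{Re}[(\epsilon-i\mu)\bar m].$$

Put $\Phi=\arg m$ and $y=(\mathcal M-a^2)/2$, so that $m=\sqrt{a^2+2y}\,e^{i\Phi}+O(\|\zeta\|^2)$. Then $(\Phi,y)$ obeys the equations for uniform fields, with errors $O(\|\zeta\|^2)$ in $\dot\Phi$ and $O(\epsilon\|\zeta\|^2)$ in $\dot y$.

Those equations are autonomous, so $\Pi=0$ in Lemma 1. After scaling, the errors are $O(\ell\nu e^{-\delta\tau})$, and their integral over $\tau\ge0$ is $O(\ell^2)$. Appendix B shows that Proposition 2(a) tolerates such a forcing. Initially $u=O(\nu)$ and $n(w)\le K+o(1)$, as before.

Hence, for $K$ below the value that corresponds to (15), $X$ stays in a fixed bounded set and tends to zero. This keeps $\|\psi-a\|=O(\ell)$, so by continuity all the estimates hold for all time. Thus $\psi\to a$ in $H^1$, which proves Theorem 4. ∎

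## VI. Conclusions

Weak control of an integrable system is governed by the three tensors in (2). The curvature $T$ limits dissipative control to a threshold of order $\epsilon_R^2$. The signature of $C$ decides whether a conservative term can remove this limit. For definite twist it can: a gain $|\epsilon_I|=c_0\epsilon_R$ of the right sign already gives a threshold of order $\epsilon_R^{1/2}$. For indefinite twist the same gain destroys the basin.

Some cases remain open. We have no matching upper bound in Theorem 2(b). For indefinite twist, we have the upper bound only in the central part of the stable window. We have not determined the exponent when $T=0$, nor treated spatially nonuniform NLS targets.

## Appendix A: The Control Law in Action-Angle Variables

**Derivation of (4).** Put $\Delta=Z(\theta+\Phi,I_0+y)-\Gamma(\theta)$. The control is $-\epsilon\Delta+\mu J\Delta$. Since $Z$ is canonical,

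$$DZ^{-1}\xi=(-Z_I^TJ\xi,\;Z_\phi^TJ\xi).$$

Also $DZ^{-1}\Delta=(\Phi,y)+O_2(\Phi,y)$. This gives the first line of (4), and

$$\dot y=-\epsilon Z_\phi^TJ\Delta-\mu Z_\phi^T\Delta .$$

At $y=0$ we have $Z_\phi^T\Delta=\nabla_\Phi W$, where $W=\frac12|\Gamma(\theta+\Phi)-\Gamma(\theta)|^2$. Also at $y=0$, the Lagrangian property gives

$$\partial_{\Phi_k}\big[\partial_j\Gamma(\theta+\Phi)\cdot J\Delta\big]=\partial_j\partial_k\Gamma(\theta+\Phi)\cdot J\Delta .$$

This is symmetric in $j$ and $k$. So $Z_\phi^TJ\Delta=\nabla_\Phi A$ at $y=0$, for a function with $A(\theta,0)=0$. The first two derivatives of $A$ vanish at $\Phi=0$, and the third is $\partial_j\partial_k\Gamma\cdot J\partial_l\Gamma$.

Finally, the $y$-derivative of $Z_\phi^TJ\Delta$ at the origin is $Z_\phi^TJZ_I=1$. This proves (4).

**Proof of Lemma 1.** Substitute $\Phi=\ell u$ and $y=\ell\nu\tilde w$. The remainders in (4) become $O(\ell\nu+\epsilon\ell/\nu+|\mu|/\nu)=O(\nu)$ in $C^1$, and they vanish at the origin. Up to these,

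$$u'=C\tilde w-\delta u,\qquad \tilde w'=-\delta\tilde w-\nabla_u\mathcal U,\qquad \mathcal U=\frac{\epsilon\ell}{\nu^2}\frac{A(\theta,\ell u)}{\ell^3}+\beta\frac{W(\theta,\ell u)}{\ell^2}.$$

All derivatives of $\mathcal U$ are bounded uniformly in the parameters. Its Fourier coefficients $\mathcal U_k(u)$ in $\theta$ therefore decay in $C^3$ faster than any power of $|k|$. Let $U=\langle\mathcal U\rangle$, which has the stated expansion, and set

$$P(t,u)=\sum_{k\cdot\omega\ne0}\mathcal U_k(u)\,e^{ik\cdot\theta_0}\,\frac{e^{ik\cdot\omega t}-e^{-\nu t}}{\nu+ik\cdot\omega}.$$

Then $P(0,u)=0$, $\nabla P(t,0)=0$ and $\partial_tP=\mathcal U-U-\nu P$. For every $j$,

$$\|\nu P\|_{C^3}\le c_j\sum_{k\cdot\omega\neq0}|k|^{-j}\frac{\nu}{|\nu+ik\cdot\omega|}.$$

For $j>N+\varrho$ this tends to zero by dominated convergence, and it is $O(\nu)$ under (D).

Put $w=\tilde w+\nu\nabla P$, so that $\Pi=-\nu\nabla P$. This replaces $\nabla\mathcal U$ by $\nabla U$. The new remainders are constant-matrix multiples of $\nu\nabla P$, together with $\nu(D^2P)u'$. They satisfy the required bounds. ∎

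**Proof of Theorem 2(b).** Fix a small $\ell\le c_0$, and use $X=(u,\tilde w)$ in the unit ball. The conservative control is Hamiltonian. So (4) takes the form

$$X'=J\nabla\mathcal K(\theta,X)-\delta X+O(\delta\ell|X|),$$

where

$$\mathcal K=\frac{h(I_0+y)-h(I_0)-\omega\cdot y+\frac\mu2|\Delta|^2+\epsilon A}{\ell^2\nu^2}.$$

This function has bounded derivatives and vanishes to second order at $X=0$. Its average is $\frac12\tilde w\cdot C\tilde w+\frac12u\cdot Gu+O(\ell+\nu)$ in $C^2$.

Suppose the time-dependent part of $\mathcal K$ is $\nu^i\mathcal K_i$. By (D), the equation $\partial_tS=\mathcal K_i-\langle\mathcal K_i\rangle$ has a smooth quasiperiodic solution, which vanishes to second order at $X=0$. The canonical transformation generated by $\nu^{i+1}S$ reduces the time-dependent part to order $\nu^{i+1}$.

Perform $2j$ such steps. Together they fix the origin and differ from the identity by $O(\nu)$ in $C^1$. Since $\epsilon\ge\mu^j$, we have $\nu^{2j}=O(\nu\delta)$. On a slightly smaller ball the result is

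$$X'=J\nabla\bar{\mathcal K}(X)-\delta X+O(\delta(\ell+\nu)|X|).$$

Here $\bar{\mathcal K}$ is autonomous and within $O(\ell+\nu)$ in $C^2$ of the positive quadratic form above. For small $\ell$ and $\nu$, it follows that $\bar{\mathcal K}'\le-c\delta|X|^2$. A fixed ball in $X$ is thus attracted to the origin, and $\sigma_c\ge c\ell\nu\ge c'\sqrt\mu$. ∎

## Appendix B: From the Limit System to the Basin Boundary

We prove Proposition 2. Here $X=(u,v)$, and all assertions refer to sufficiently late terms of the sequence.

**A Lyapunov function.** Following a standard device for damped gradient systems [13], put

$$F=\tfrac12|v|^2+V(u)+\alpha\delta\,v\cdot\nabla V(u).$$

On a fixed ball, take $\alpha>0$ with $\alpha(2+\sup|D^2V|)\le1$. We use (6) and the inequality $2|v\cdot\nabla V|\le2|v|^2+\frac12|\nabla V|^2$ to obtain

$$F'\le-\delta\big(|v|^2+\tfrac\alpha2|\nabla V|^2\big)+c\eta|X|^2 .$$

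Recall that $V\to V_*$ in $C^2$, that $B>0$, and that $\eta/\delta\to0$. Hence, on any compact set containing no nonzero equilibrium of (7),

$$F'\le-c'\delta|X|^2,\qquad |F-E|\le c\alpha+o(1). \tag{B1}$$

Fix a compact subset of the interior of a well, and take $\alpha$ small. By (B1), an orbit that meets this subset at any time cannot afterwards reach the boundary of the well. Moreover $\int|X|^2d\tau<\infty$. Since $X'$ is bounded, $X\to0$.

**Proof of (a).** Suppose there were data outside the basin within $K\ell\nu$ of the target, for infinitely many terms. A subsequence would converge to a point $(0,v)$ with $n(v)\le K$. The solution of (7) from this point enters the interior of a well in finite time. By Gronwall's inequality, so do the nearby solutions of (6). They then converge to the target, which is a contradiction.

The argument is unchanged if we add a bounded forcing $f(\tau)$ with $\int_0^\infty|f|\,d\tau\to0$. Such a forcing adds only $c|f|$ to the bound for $F'$.

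**Proof of (b).** Fix $K'>K$, and let $\mathcal D$ be the closed ball of initial data of radius $K'\ell\nu$. A polynomial has finitely many critical values. So we can choose $E_1$ above all critical values of $V_*$ and above the energies of all data in $\mathcal D$. Choose $R>2$ with

$$\tfrac12b(R-1)^2>3(E_1+3),$$

and let $\mathcal N=\{|u|\le R,\ E\le E_1+3\}$.

*First, an orbit from $\mathcal D$ has $E<E_1+3$ as long as $|u|\le R$.* The part of $\mathcal N$ where $E\ge E_1$ contains no equilibrium. By (B1), $F$ decreases there, and we can arrange $|F-E|\le1$. An orbit crossing from $E=E_1$ to $E=E_1+3$ would have to increase $F$.

*Second, an orbit from $\mathcal D$ that stays in $\mathcal N$ forever has $|u|\le R-1$.* Suppose this fails for infinitely many terms. For each, choose a time at which $|u|$ is within $o(1)$ of its supremum. These times are bounded away from zero, because $u(0)\to0$ and $X'$ is bounded.

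Translate these times to zero and apply the Arzelà-Ascoli theorem. We obtain a solution of (7) in $\mathcal N$ for which $|u|$ has an interior maximum of at least $R-1$. At this maximum the left side of (8) is nonpositive. The right side is positive by the choice of $R$, a contradiction.

Now let $\mathcal D_{\rm out}$ consist of the data whose orbits leave $\mathcal N$. Let $\mathcal D_{\rm in}$ consist of those whose orbits stay in $\mathcal N$ and tend to the origin.

The set $\mathcal D_{\rm out}$ is open in $\mathcal D$. It is nonempty, because some orbit from $\mathcal D$ follows the unbounded solution until that solution has left $\mathcal N$.

The set $\mathcal D_{\rm in}$ contains the target. By the two claims above, its orbits lie in the interior of $\mathcal N$. They also enter a small well inside $\mathcal N$. Nearby orbits do the same, so $\mathcal D_{\rm in}$ is open in $\mathcal D$.

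Since $\mathcal D$ is connected, it contains a point in neither set. The orbit of that point stays in $\mathcal N$ forever and does not converge to the target. Hence $\sigma_c\le K'\ell\nu$. ∎

## Appendix C: The Constant $\kappa$

Put $\zeta=1-s$ and $p=s'$ in (9). The branch of the stable manifold that approaches the saddle from $s<1$ satisfies

$$p\,\frac{dp}{d\zeta}=2d\,p+\zeta(1-\zeta),\qquad p=\big(d+\sqrt{d^2+1}\,\big)\zeta+O(\zeta^2).$$

It is an increasing graph over $0\le\zeta\le1$, and $\kappa(d)=p(1)$. This value is continuous in $d$ by the stable manifold theorem. For $d=0$, conservation of energy gives $\kappa(0)^2/2=1/6$.

The solutions with $s(0)=0$ behave as follows.

- If $s'(0)>\kappa$, the orbit stays above the graph and passes $s=1$ with positive speed. After that $s''+2ds'=s(s-1)>0$, and $s$ is unbounded.
- If $0<s'(0)<\kappa$, the orbit stays below the graph and turns at some $s<1$. There its energy is below $1/6$, so it lies inside a well.
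- If $-\kappa<s'(0)<0$, the orbit either tends to the origin within $s<0$, or returns to $s=0$ with no greater speed. In the latter case the previous item applies.

For $d=1$, write $p=a_1\zeta-\sum_{i\ge2}b_i\zeta^i$ with $a_1=1+\sqrt2$. Matching powers gives

$$b_2=\frac1{3a_1-2},\qquad b_i=\frac{i+1}{2[(i+1)a_1-2]}\sum_{j=2}^{i-1}b_jb_{i+1-j}\quad(i\ge3).$$

To six places, $b_2,\ldots,b_5$ are $0.190744$, $0.009503$, $0.000900$ and $0.000104$.

The prefactor in the recursion is below $0.262$, and $0.262\,b_2<1/20$. By induction, $b_i\le b_2\,\mathrm{Cat}_{i-2}\,20^{2-i}$, where $\mathrm{Cat}$ denotes the Catalan numbers. So the series converges at $\zeta=1$, and $\sum_{i\ge6}b_i<2.1\times10^{-5}$. Hence $2.21293<\kappa_*<2.21297$.

## Appendix D: The Upper Bound for Indefinite Twist

We prove Theorem 3(c). It suffices to treat sequences with $\mu/\epsilon^2\to0$. Take $\ell=\nu^2/\epsilon$. Then (5) converges in $C^1$, uniformly in time, to a system equivalent to

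$$u''+2u'+u=Q(u).$$

This has the solution $u=s_*(\tau)u_*$, with $s_*$ as in the proof of Theorem 1. It starts at $u=0$ and tends to $u_*\ne0$. We show that it persists.

With $\mathsf A=DQ(u_*)$, the variational equation is

$$\xi''+2\xi'+\xi=s_*\mathsf A\xi .$$

Its exponents at $\tau=\infty$ are $-1\pm\sqrt\lambda$, and by (H) none is imaginary. A linear system whose coefficients converge to a hyperbolic matrix has an exponential dichotomy on $[0,\infty)$ [14].

We claim that the stable subspace at $\tau=0$ projects onto the space of values $\xi(0)$. Otherwise a nonzero covector annihilates both that subspace and the plane $\xi=0$. This covector gives a nonzero, exponentially decaying solution of the adjoint problem

$$\psi''-2\psi'+\psi=s_*\mathsf A^T\psi,\qquad \psi(0)=0.$$

The function $e^{-\tau}\psi$ solves $f''=s_*\mathsf A^Tf$. Put $\mathsf A^T$ in upper triangular form over $\mathbb C$, and take the last component that is not identically zero. This is a decaying scalar solution of $f''=\lambda s_*f$ with $f(0)=0$. Integration by parts gives

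$$\int_0^\infty|f'|^2=-\lambda\int_0^\infty s_*|f|^2,$$

so $\lambda$ is real and negative. But then the logarithmic derivative of $|f'|^2+|\lambda||f|^2$ is bounded in modulus by $\sqrt{|\lambda|}\,(1-s_*)$, which is integrable. So $f$ cannot decay, and the claim follows.

The inhomogeneous variational equation with $\xi(0)=0$ therefore has a bounded linear solution operator on bounded continuous functions. The contraction mapping theorem gives a solution of (5) with $u(0)=0$ that stays within $o(1)$ of the limit solution for all time. It starts within $O(\epsilon^2)$ of the target and does not converge to it. This proves the bound.

It remains to show that (H) is generic. Off the discriminant hypersurface of cubic forms, $Q$ has no nonzero root. A homogeneous quadratic map of $\mathbb R^N$ with no nonzero root has a nonzero fixed point [15].

The pairs $(T,u_*)$ with $Q(u_*)=u_*\neq0$ form an affine bundle over $\mathbb R^N\setminus\{0\}$. Its total dimension equals that of the space of tensors. Consider a pair for which $\alpha=C^{-1}u_*$ satisfies $\alpha\cdot u_*\neq0$; such pairs are dense. Define

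$$S=C^{-1}-\frac{\alpha\alpha^T}{\alpha\cdot u_*},\qquad \tilde T_{jkl}=\frac{\alpha_jS_{kl}+\alpha_kS_{jl}+\alpha_lS_{jk}}{\alpha\cdot u_*}.$$

Then $Su_*=0$ and $\tilde T(u_*,\cdot,\cdot)=S$. Replacing $T$ by $T-t\tilde T$ keeps $u_*$ fixed and adds $tCS$ to $DQ(u_*)$. The eigenvalue 2 along $u_*$ is unchanged. The other eigenvalues shift by $t$, because $CS$ is the identity modulo $u_*$.

The parabola $|\mathrm{Re}\sqrt\lambda\,|=1$ meets each horizontal line once, so only finitely many $t$ violate (H). The violating pairs thus form a semialgebraic set with empty interior in the bundle. Its projection to the space of tensors has positive codimension. ∎
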